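\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
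\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\title{Lagrangian coverings of symplectic varieties modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a projective primitive symplectic variety is covered by Lagrangian subvarieties modulo every power of almost every prime. No condition is placed on its deformation type, singularities, second Betti number or Picard rank. In positive characteristic we prove the analogs of O'Grady's covering conjecture and of Voisin's surface decomposition and triangle conjectures. The main tool is a Darboux theorem in the \'etale topology. The conjectures over $\C$ are not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $2n$ over an algebraically closed field. We call $X$ \emph{primitive symplectic} if $H^0(X^\reg,\Omega^2)$ is spanned by a closed nondegenerate form $\sigma$. Over $\C$ we follow Beauville \cite{Bea00} and Bakker--Lehn \cite{BL22} in also asking that $\sigma$ extend to a resolution and that $H^1(X,\sO_X)=0$. A subvariety of dimension $n$ meeting $X^\reg$ is \emph{Lagrangian} if $\sigma$ restricts to zero at its generic point.

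The global Torelli theorem \cite{Ver13,BL22} describes how these varieties move in families, but it says little about the geometry of a general member. In the smooth case the SYZ theorem \cite{EM26,OA26} provides a Lagrangian fibration whenever there is a nontrivial nef isotropic line bundle. A very general polarized variety has Picard rank one, and so has no such bundle. O'Grady has conjectured that every projective hyperk\"ahler manifold is nevertheless covered by Lagrangian subvarieties, see \cite{Voi22a}. Voisin \cite{Voi22b} conjectures more strongly that it has a \emph{surface decomposition}. This is a generically finite correspondence with a product of $n$ surfaces, under which $\sigma$ becomes a sum of regular $2$-forms on the factors. She also conjectures the existence of a \emph{triangle variety}: a Lagrangian subvariety of $(X^3,\sigma_1+\sigma_2+\sigma_3)$ which dominates each factor and is generically finite onto its image in each product of two factors.

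Our main result is that O'Grady's conjecture holds to every finite $p$-adic order, for singular varieties as well. To state it, note that in characteristic $p$ the Cartier operator $C$ preserves the line spanned by $\sigma$. We say that $X$ is \emph{ordinary} if $C\sigma\neq0$.

\begin{theorem}\label{main}
Let $X$ be a projective primitive symplectic variety of dimension $2n$ over $\C$. There is a model $(\sX,\sigma)$ over a finitely generated subring $A\subset\C$ with the following property. Let $k$ be algebraically closed of characteristic $p>0$, let $A\to W=W(k)$ be a homomorphism, and let $m\geq1$. Then there is a scheme $\sU$, \'etale over the smooth locus of $\sX_W$ and with nonempty special fiber, and there are units $y_1,\dots,y_n$ on $\sU$, such that:
\begin{enumerate}
\item On $\sU\otimes W/p^m$ we have $\sigma=\sum_{i=1}^n\theta_i\wedge\dlog y_i$ with closed $1$-forms $\theta_i$;
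\item The map $(y_1,\dots,y_n):\sU\to\Gm^n$ is smooth, and its fibers are Lagrangian modulo $p^m$;
\item If $\sX_k$ is ordinary, then one can take $\theta_i=c\dlog x_i$ with $c\in W^\times$ and units $x_i$ on $\sU$.
\end{enumerate}
\end{theorem}

Modulo $p$ more is true, and no lift to characteristic zero is needed.

\begin{theorem}\label{maincharp}
Let $X$ be a primitive symplectic variety of dimension $2n$ over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item There is a dominant separable rational map $X\dashrightarrow\A^n$ whose general fibers are Lagrangian. Its first coordinate can be any rational function $f$ with $df\neq0$.
\item After scaling $\sigma$, every point of $X^\reg$ has an \'etale neighborhood on which
\[
\sigma=\sum_{i=1}^n\dlog x_i\wedge\dlog y_i\qquad\text{or}\qquad\sigma=\sum_{i=1}^n dx_i\wedge dy_i,
\]
according as $X$ is ordinary or not.
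\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
Every primitive symplectic variety in positive characteristic is covered by Lagrangian subvarieties, has a surface decomposition by separable maps, and has a triangle variety. In the situation of Theorem \ref{main}(3), a surface decomposition exists modulo $p^m$ for every $m$.
\end{corollary}

The smoothness and separability assertions are essential, since pulling back along a power of Frobenius kills forms for trivial reasons. Primitivity is essential too, as Example \ref{example} shows.

We stress that these results fall short of the conjectures over $\C$. The functions $y_i$ change modulo $p$ when $m$ increases, and we do not bound the degree of $\sU$, so we cannot pass to the limit. That degree may also be divisible by $p$, and we claim none of the consequences for algebraic cycles which Voisin derives in characteristic zero. Nor do the results bear on the classification of deformation types.

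The usual proof of Darboux's theorem integrates a vector field, which cannot be done algebraically. In characteristic $p$, however, $\sO_X$ is finite over its subring of $p$-th powers and $d$ is linear over that subring. The search for Darboux coordinates thus becomes a finite system of polynomial equations, and this system turns out to be smooth. Modulo $p^m$ we need two further ingredients:
\begin{enumerate}
\item[(i)] A Frobenius equation $\sigma\equiv T\sigma+d\beta$ at the generic point of the special fiber. It follows from $h^{2,0}=1$ and the strong divisibility of crystalline cohomology.
\item[(ii)] A biadditive symbol which produces solutions of this equation. In the ordinary case it is $\dlog x\wedge\dlog y$. In the non-ordinary case it has to be built from $T$.
\end{enumerate}

\subsection*{Previous work}
Over $\C$, Voisin \cite{Voi22b} constructs surface decompositions for several explicit locally complete families. For symplectic varieties in positive characteristic, see \cite{FHL26} and the references there.

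The fact that $p$-th powers of Hamiltonian vector fields give rise to new Hamiltonians underlies the restricted Poisson structures of Bezrukavnikov--Kaledin \cite{BK08}. Lemma \ref{contraction} is a known formula in the style of Cartier and Hochschild, and is also used in \cite{BK08}. The non-ordinary case of Theorem \ref{maincharp}(2) is close to the local structure theory of that paper and may be known to experts. Lemma \ref{orbit} is a special case of Skryabin's classification of Hamiltonian forms \cite{Skr90}. The first step of the ordinary case in Section \ref{section padic} follows the d\'evissage by which Kato \cite{Kat87} and Kurihara \cite{Kur87} show that syntomic sheaves are generated by symbols. Our point is that $n$ symbols suffice, and that a version of this holds without ordinarity.

\subsection*{Outline}
Section \ref{section prelim} recalls the Cartier operator. Section \ref{section integrable} proves Theorem \ref{maincharp}(1), and Section \ref{section darboux} proves Theorem \ref{maincharp}(2). In Section \ref{section frobenius} we derive the Frobenius equation. In Section \ref{section padic} we solve it by symbols and prove Theorem \ref{main}. Corollary \ref{maincor} is deduced in Section \ref{section corr}.

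\subsection*{Notation and Conventions}
The field $k$ is algebraically closed of characteristic $p>0$, and $W=W(k)$. Varieties are integral. We write $\dlog y=dy/y$, and $Z^i$ and $B^i$ for closed and exact $i$-forms. Contraction with a vector field $\xi$ is $i_\xi$, and the Lie derivative is $L_\xi$.

\section{Preliminaries}\label{section prelim}

Let $U$ be a smooth $k$-variety. The Cartier operator $C:Z^i\to\Omega^i$ is additive and surjective with kernel $B^i$, commutes with pullback, and satisfies
\[
C(a^p\omega)=aC\omega,\qquad C(\omega\wedge\omega')=C\omega\wedge C\omega',\qquad C(a^{p-1}da)=da,
\]
see \cite[Theorem 7.2]{Kat70}. In particular it fixes $\dlog a$. The same holds over $k(U)$ and over its separable closure.

Suppose that $\sigma$ is closed and $C\sigma\in k\sigma$. Since $C(c\sigma)=c^{1/p}C\sigma$ for $c\in k$, we may scale $\sigma$ so that
\begin{equation}\label{eq cartier}
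C\sigma=\veps\sigma,\qquad\veps\in\{0,1\}.
\end{equation}
This applies to the regular locus of a primitive symplectic variety.

\begin{lemma}\label{contraction}
Let $\omega$ be a closed $2$-form and $\xi$ a derivation of $k(U)$. Then the $1$-form
\[
\alpha=i_{\xi^p}\omega-L_\xi^{p-1}i_\xi\omega
\]
is closed, and $C\alpha=i_\xi C\omega$.
\end{lemma}

\begin{proof}
The claim is additive in $\omega$ and is preserved when $\omega$ is multiplied by a $p$-th power. It therefore suffices to treat exact forms and products of two logarithmic forms.

If $\omega=d\eta$, then Cartan's formula shows that $\alpha$ is congruent to $L_{\xi^p}\eta-L_\xi^p\eta=0$ modulo exact forms. Both sides vanish.

Let $\omega=\theta_1\wedge\theta_2$ with $\theta_i=\dlog t_i$, and put $u_i=\theta_i(\xi)$. Hochschild's identity gives $\theta_i(\xi^p)=u_i^p+\xi^{p-1}u_i$. Moreover $L_\xi^j\theta_i=d(\xi^{j-1}u_i)$ for $j\geq1$. Expanding $L_\xi^{p-1}(u_1\theta_2-u_2\theta_1)$ with $\binom{p-1}{j}=(-1)^j$, we obtain
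\[
\alpha=u_1^p\theta_2-u_2^p\theta_1-d\Big(\sum_{j=1}^{p-1}(-1)^j\,\xi^{p-1-j}u_1\cdot\xi^{j-1}u_2\Big).
\]
Hence $\alpha$ is closed and $C\alpha=u_1\theta_2-u_2\theta_1=i_\xi C\omega$.
\end{proof}

\section{Complete integrability}\label{section integrable}

In this section and the next, $U$ is a smooth $k$-variety of dimension $2n$ with a symplectic form $\sigma$ satisfying \eqref{eq cartier}. For $f\in k(U)$ define $H_f$ by $i_{H_f}\sigma=df$, and put $\{f,g\}=H_f(g)$. This bracket is alternating. Since $\sigma$ is closed, $[H_f,H_g]=H_{\{f,g\}}$.

\begin{proposition}\label{integrable}
Every $f_1\in k(U)$ with $df_1\neq0$ extends to a system $f_1,\dots,f_n\in k(U)$ with linearly independent differentials and $\{f_i,f_j\}=0$.
\end{proposition}

\begin{proof}
Write $K=k(U)$. Among the subfields of $K$ which contain $K^p(f_1)$ and on which the bracket vanishes, choose a maximal one $E$. If $g$ commutes with $E$, then the bracket vanishes on $E(g)$. So $E$ is its own centralizer.

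Extend $f_1$ to a $p$-basis $f_1,\dots,f_r$ of $E$ over $K^p$. The $df_i$ are linearly independent. Let $D$ be the $K$-span of the $H_f$ with $f\in E$. It has dimension $r$ and is closed under the Lie bracket.

We claim that $D$ is closed under $p$-th powers. By the formulas of Jacobson and Hochschild it is enough to check this for $\xi=H_f$ with $f\in E$. We have $L_\xi i_\xi\sigma=d\{f,f\}=0$. Lemma \ref{contraction} then shows that $i_{\xi^p}\sigma$ is closed with Cartier image $\veps\,df$. Thus $i_{\xi^p}\sigma=\veps f^{p-1}df+dg$ for some $g\in K$, that is,
\[
\xi^p=\veps f^{p-1}\xi+H_g.
\]
Since $\xi$ kills $E$, so does $H_g$. Hence $g\in E$ and $\xi^p\in D$.

By Jacobson's Galois correspondence, the field of constants of $D$ has index $p^r$ in $K$. This field is the centralizer of $E$, which is $E$, and $[K:E]=p^{2n-r}$. Therefore $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincharp}(1)]
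The map $(f_1,\dots,f_n)$ is smooth on a dense open subset of $X^\reg$. There the tangent spaces to its fibers are spanned by the $H_{f_i}$, on which $\sigma$ vanishes.
\end{proof}

\begin{example}\label{example}
Some condition on $C\sigma$ is necessary. Let $U$ be an ordinary abelian variety of dimension $2n\geq4$. Then $H^0(U,\Omega^2)$ has a basis $\omega_1,\dots,\omega_N$ fixed by $C$. Choose a nondegenerate form $\sigma=\sum a_i\omega_i$ whose coefficients are linearly independent over $\mathbb F_p$. By Moore's determinant, the forms $C^j\sigma$ span $H^0(U,\Omega^2)$. If $\sigma$ vanishes on the smooth locus of a subvariety, then so do all of these forms, and the subvariety has dimension at most one. So $(U,\sigma)$ has no Lagrangian subvariety at all.
\end{example}

\section{The Darboux theorem}\label{section darboux}

\subsection{Schemes of forms}
Let $U'$ be the scheme $(U,\sO_U^p)$, over which $U$ is finite and flat. For a $U'$-scheme $S$ put $U_S=U\times_{U'}S$. Its structure sheaf is locally of the form
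\[
\sO_S[t_1,\dots,t_{2n}]/(t_i^p-a_i),
\]
and $\Omega^1_{U_S/S}$ is free on the $dt_i$. The de Rham complex of $U$ is a complex of vector bundles on $U'$ with locally free cohomology. Hence $Z^2$ and $B^2$ are vector bundles on $U'$, whose $S$-points are the closed and the locally exact $2$-forms on $U_S/S$. We regard them as smooth group schemes over $U'$.

The inverse Cartier map $\gamma:\Omega^2\to Z^2/B^2$ is defined on every $U_S$ by the rules $a\mapsto a^p$ and $da\mapsto a^{p-1}da$. Put
\[
V_\veps=\{\omega\in Z^2\mid\omega\equiv\veps\gamma(\omega)\bmod B^2\}.
\]
Condition \eqref{eq cartier} says that $\sigma$ is a section of $V_\veps$ over $U'$.

\begin{lemma}\label{group}
The group scheme $V_\veps$ is smooth over $U'$, with Lie algebra $B^2$ and connected geometric fibers.
\end{lemma}

\begin{proof}
In local coordinates $\gamma$ lifts to the additive endomorphism
\[
\tilde\gamma\Big(\sum\omega_{ij}\,dt_i\wedge dt_j\Big)=\sum\omega_{ij}^p(t_it_j)^{p-1}dt_i\wedge dt_j
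\]
of $Z^2$, whose differential is zero. So $1-\veps\tilde\gamma$ is \'etale, and $V_\veps=(1-\veps\tilde\gamma)^{-1}(B^2)$ is smooth with Lie algebra $B^2$.

On a geometric fiber we may choose coordinates with $t_i^p=0$. Then $\tilde\gamma(\omega)$ depends only on the constant term of $\omega$, and itself has no constant term. Hence $\tilde\gamma^2=0$, and $1-\veps\tilde\gamma$ identifies the fiber of $V_\veps$ with that of $B^2$.
\end{proof}

\begin{lemma}\label{orbit}
Let $B=k[t_1,\dots,t_{2n}]/(t_i^p)$ be the fiber of $\sO_U$ over a closed point of $U'$, and let $V$ be the corresponding fiber of $V_\veps$. The automorphisms of $B$ act transitively on the nondegenerate forms in $V(k)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $B$. The automorphisms of $B$ are the $k$-points of an open subvariety $G\subset\mathfrak m^{2n}$, and they preserve $V$. The tangent space of $G$ at the identity consists of the derivations with values in $\mathfrak m$.

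Let $\omega\in V(k)$ be nondegenerate. The differential of $g\mapsto g^*\omega$ at the identity is $\xi\mapsto d\,i_\xi\omega$, with image $d(\mathfrak m\,\Omega^1_B)$. This is all of $B^2$, because constant $1$-forms are closed. So the orbit of $\omega$ contains a nonempty open subset of the irreducible variety $V$. Any two such orbits meet, and hence coincide.
\end{proof}

The next proposition contains Theorem \ref{maincharp}(2).

\begin{proposition}\label{darboux}
Every closed point of $U$ has an \'etale neighborhood with coordinates $x_i,y_i$ in which $\sigma=\sum dx_i\wedge dy_i$ if $\veps=0$, and $\sigma=\sum\dlog x_i\wedge\dlog y_i$ if $\veps=1$.
\end{proposition}

\begin{proof}
Let $P$ be the $U'$-scheme whose $S$-points are the systems of functions $x_i,y_i$ on $U_S$ whose differentials form a basis. If $\veps=1$, we require the functions to be units. This is an open subscheme of a vector bundle over $U'$. The formulas in the statement define a morphism $\Psi:P\to V_\veps$.

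If $\veps=0$, the variation $(u_i,v_i)$ of $(x_i,y_i)$ changes $\Psi$ to first order by
\[
d\sum(u_i\,dy_i-v_i\,dx_i).
\]
If $\veps=1$, the variation $(u_ix_i,v_iy_i)$ changes it by
\[
d\sum(u_i\dlog y_i-v_i\dlog x_i).
\]
In both cases every exact form occurs, so $\Psi$ is smooth by Lemma \ref{group}.

Hence $\Psi^{-1}(\sigma)\to U'$ is smooth. Its fibers over closed points are nonempty by Lemma \ref{orbit}, so it has sections over an \'etale cover $S\to U'$. Then $U_S\to U$ is an \'etale cover carrying the desired coordinates.
\end{proof}

We will also need a linear version.

\begin{lemma}\label{linear}
Let $K$ be the separable closure of $k(U)$.
\begin{enumerate}
\item Suppose that the $\dlog x_i$ and $\dlog y_i$ form a basis of $\Omega^1_K$. Then every closed $2$-form $\omega$ with $C\omega=\omega$ can be written as
\[
\sum(\dlog u_i\wedge\dlog y_i+\dlog x_i\wedge\dlog w_i),\qquad u_i,w_i\in K^\times.
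\]
\item Suppose that the $dx_i$ and $\dlog y_i$ form a basis of $\Omega^1_K$. Then every exact $2$-form can be written as
\[
\sum(du_i\wedge\dlog y_i+dx_i\wedge\dlog w_i),\qquad u_i\in K,\ w_i\in K^\times.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $S=\Spec K^p$ we have $U_S=\Spec K$. Each formula defines a homomorphism of smooth $K^p$-groups, from a product of Weil restrictions of $\Gm$ and $\mathbb G_a$ to $V_1$ or to $V_0$ respectively. As in the previous proof, its differential is onto $B^2$. The target is connected, so the homomorphism is smooth and surjective. It is therefore surjective on points over the separably closed field $K^p$.
\end{proof}

\section{The Frobenius equation}\label{section frobenius}

\subsection{Setup}\label{setup}
Let $\sY$ be smooth and projective over $W$, with connected fibers of dimension $2n$. Assume that:
\begin{enumerate}
\item $p>2n+1$, and the groups $H^j(\sY,\Omega^i_{\sY/W})$ are torsion free;
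\item $H^0(\sY,\Omega^2_{\sY/W})=W\sigma$, with $\sigma$ nondegenerate at the generic point of $\sY_k$.
\end{enumerate}
Then $\sigma$ is closed, and its reduction spans $H^0(\sY_k,\Omega^2)$. In particular $C\sigma\in k\sigma$ modulo $p$.

Let $R$ be the strict henselization of $\sY$ at the generic point of $\sY_k$, and let $\sO$ be its completion. This is a complete discrete valuation ring with uniformizer $p$. Its residue field $K$ is the separable closure of $k(\sY_k)$. From now on $\Omega^i$ denotes the $p$-adically completed module of $i$-forms of $\sO$ over $W$, which is free of finite rank.

Given units $t_1,\dots,t_{2n}\in R$ lifting a $p$-basis of $K$, there is a unique lift $\vphi$ of Frobenius to $\sO$ which extends the one on $W$ and satisfies $\vphi(t_i)=t_i^p$. Fix such a lift, and put $F=p^{-i}\vphi^*$ on $\Omega^i$. This operator is multiplicative, and
\begin{equation}\label{eq F}
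dF=pFd,\qquad C(F\omega\bmod p)=\omega\bmod p.
\end{equation}

\subsection{Divided Frobenius}
Let $H=H^2_\dR(\sY/W)$, with Hodge filtration $\Fil^i=H^2(\sY,\Omega^{\geq i})$. We use the following standard facts, see \cite[Chapter II]{FM87} and \cite{Kat87}. For $i=0,1,2$ the crystalline Frobenius on $\Fil^i$ is divisible by $p^i$, and the quotients $\vphi_i:\Fil^i\to H$ satisfy
\begin{equation}\label{eq strong}
H=\vphi_0(H)+\vphi_1(\Fil^1)+\vphi_2(\Fil^2).
\end{equation}
Moreover $\vphi_i$ comes from a morphism $\Omega^{\geq i}\to\Omega^\bullet$ in the derived category of the formal completion of $\sY$. On any affine \'etale chart with a Frobenius lift $\vphi$, this morphism is given by $p^{-i}\vphi^*$.

\begin{proposition}\label{equation}
Let $m\geq1$.
\begin{enumerate}
\item There are $c_0,\dots,c_{m-1}\in W$ and $\beta\in\Omega^1$ such that
\[
\sigma\equiv T\sigma+d\beta\pmod{p^m},\qquad\text{where}\quad T=\sum_{j=0}^{m-1}c_jp^jF^{j+1}.
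\]
The constant $c_0$ is a unit if and only if $C\sigma\neq0$ modulo $p$.
\item If $C\sigma\neq0$ modulo $p$, then after multiplying $\sigma$ by an element of $W^\times$ one can take $T=F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq F}, the operator $\Phi=pF$ acts on $Q=H^2(\Omega^\bullet)/p^m$. We have $\Phi^m=0$, because $F$ preserves closed forms. Let $r:H\to Q$ be the restriction map, and put $s=[\sigma]$ and $e=[F\sigma]$. Then
\[
r\vphi_0=p\Phi r,\qquad r\vphi_1=\Phi r,\qquad r\vphi_2(\sigma)=e.
\]
Since $\Fil^2=W\sigma$, equation \eqref{eq strong} gives $r(H)\subset We+\Phi r(H)$. Iterating, we find that $s$ lies in $N=\sum_{j<m}W\Phi^je$. This is the congruence in (1). Reducing it modulo $p$ gives $C\sigma=c_0^{1/p}\sigma$, which proves the claim about $c_0$.

Suppose that $c_0$ is a unit. As $s\equiv c_0e$ modulo $\Phi N$, we have $N=Ws+\Phi N$, and so $N=\sum_jW\Phi^js$. Now $\Phi s=pe$ implies $\Phi N=pN$. By Nakayama's lemma $N=Ws=We$, so $e=us$ for some $u\in W^\times$. Since $k$ is algebraically closed, there is $c\in W^\times$ with $\vphi(c)u=c$. Then $[F(c\sigma)]=[c\sigma]$, which is (2).
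\end{proof}

For $y\in\sO^\times$ put $\delta(y)=p^{-1}\log(\vphi(y)/y^p)$. This defines a homomorphism $\sO^\times\to\sO$, and $F\dlog y=\dlog y+d\delta(y)$. By induction,
\begin{equation}\label{eq delta}
p^jF^{j+1}\dlog y=p^j\dlog y+d\delta_j(y),\qquad\delta_j=\sum_{l=0}^jp^{j-l}\vphi^l\delta.
\end{equation}
Note that $\delta_j(y)\equiv\delta(y)^{p^j}$ modulo $p$.

\section{Normal forms modulo prime powers}\label{section padic}

We keep the setup of Section \ref{setup}. The goal of this section is the following.

\begin{theorem}\label{normal form}
For every $m\geq1$ there are $y_i\in\sO^\times$ and closed $\theta_i\in\Omega^1$ with
\[
\sigma\equiv\sum_{i=1}^n\theta_i\wedge\dlog y_i\pmod{p^m}.
\]
If $C\sigma\neq0$ modulo $p$, then one can take $\theta_i=c\dlog x_i$ with $c\in W^\times$ and $x_i\in\sO^\times$.
\end{theorem}

\subsection{The ordinary case}
Scale $\sigma$ as in Proposition \ref{equation}(2), and consider the group
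\[
\sZ=\{\omega\in\Omega^2\mid(1-F)\omega\in d\Omega^1\}.
\]
An element $\omega\in\sZ$ satisfies $(1-pF)d\omega=0$, so it is closed. Its reduction is fixed by $C$. By \eqref{eq delta}, $\sZ$ contains all forms $\dlog x\wedge\dlog y$.

In the basis $\dlog t_i\wedge\dlog t_j$, the operator $F$ acts by $\vphi$ on the coefficients. As $K$ is separably closed and $\sO$ is complete, $1-F$ is surjective. After changing $\sigma$ by a multiple of $p^m$ we may therefore assume $\sigma\in\sZ$. For $n$-tuples $x,y$ of units, write
\[
\omega(x,y)=\sum\dlog x_i\wedge\dlog y_i.
\]

\medskip\noindent\emph{Step 1.} We have $\sZ\cap p\Omega^2\subset p\sZ+p\,d\Omega^1$.

\begin{proof}
Suppose $p(1-F)\omega=d\beta$. Then $\beta$ is closed modulo $p$. By \eqref{eq F} we can write $\beta=F\eta+dg+p\beta'$. Hence $(1-F)\omega=Fd\eta+d\beta'$, and so $(1-F)(\omega+d\eta)=d(\eta+\beta')$. Thus $\omega+d\eta\in\sZ$.
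\end{proof}

\noindent\emph{Step 2.} For every $j\geq1$ there are $x,y$ with $\sigma\in\omega(x,y)+p^j\sZ+p\,d\Omega^1$.

\begin{proof}
For $j=1$, lift the coordinates of Proposition \ref{darboux} and apply Step 1.

Suppose $\sigma=\omega(x,y)+p^j\tau+p\,d\eta$ with $\tau\in\sZ$. Since $\sigma$ is nondegenerate modulo $p$, the $\dlog x_i$ and $\dlog y_i$ form a basis. By Lemma \ref{linear}(1) there are $u,w$ with $\tau\equiv\omega(u,y)+\omega(x,w)$ modulo $p$. By Step 1, the difference of the two sides lies in $p\sZ+p\,d\Omega^1$. The identity
\[
\omega(xu^{p^j},yw^{p^j})=\omega(x,y)+p^j\big(\omega(u,y)+\omega(x,w)\big)+p^{2j}\omega(u,w)
\]
now gives the claim for $j+1$.
\end{proof}

\noindent\emph{Step 3.} There are $x,y$ with $\sigma\equiv\omega(x,y)$ modulo $p^m$.

\begin{proof}
By Step 2 we have $\sigma\equiv\omega(x,y)+p^l d\eta$ modulo $p^m$ for some $l\geq1$. Write
\[
\eta=\sum(u_i\dlog y_i-v_i\dlog x_i).
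\]
Replace $x_i$ by $x_i\exp(p^lu_i)$ and $y_i$ by $y_i\exp(p^lv_i)$. This adds $p^ld\eta+p^{2l}d(\sum u_i\,dv_i)$ to $\omega(x,y)$, and so doubles $l$. Repeat until $l\geq m$.
\end{proof}

\subsection{The non-ordinary case}
Assume now that $C\sigma=0$ modulo $p$. We have $dx\wedge dy=d(xy)\wedge\dlog y$. So Proposition \ref{darboux} provides $s_i,s_i'\in R^\times$ with
\[
\sigma\equiv\sum ds_i\wedge\dlog s_i'\pmod p.
\]
These elements lift a $p$-basis, and we use them to define $\vphi$. In particular
\begin{equation}\label{eq adapted}
F^jds_i=s_i^{p^j-1}ds_i.
\end{equation}

Take $T$ and $\beta$ from Proposition \ref{equation}(1), and let $T$ act by the same formula on forms of every degree. As $p$ divides $c_0$, the operator $T$ is divisible by $p$. Hence $1-T$ is bijective, and its inverse $\sum T^j$ preserves closed forms. For $x\in\sO$ put
\[
\theta(x)=(1-T)^{-1}dx.
\]
This form is closed and congruent to $dx$ modulo $p$. For $x\in\sO$ and $y\in\sO^\times$ define the \emph{symbol}
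\[
\langle x,y\rangle=x\dlog y+\sum_{j=0}^{m-1}c_j\,\delta_j(y)\,F^{j+1}\theta(x)\ \in\ \Omega^1.
\]
It is a homomorphism in each variable. By \eqref{eq delta},
\[
T\big(\theta(x)\wedge\dlog y\big)=T\theta(x)\wedge\dlog y+\sum_jc_jF^{j+1}\theta(x)\wedge d\delta_j(y),
\]
and therefore
\begin{equation}\label{eq symbol}
(1-T)\big(\theta(x)\wedge\dlog y\big)=d\langle x,y\rangle.
\end{equation}
Since $(1-T)\sigma\equiv d\beta$ modulo $p^m$, it suffices to find $x_i$ and $y_i$ with
\begin{equation}\label{eq goal}
\beta\equiv\sum_{i=1}^n\langle x_i,y_i\rangle\pmod{d\sO+p^j\Omega^1}
\end{equation}
for $j=m$. We can then take $\theta_i=\theta(x_i)$.

Call a system $(x_i,y_i)$ \emph{admissible} if, modulo $p$, we have $dx_i=ds_i$ for all $i$ and $\sigma=\sum dx_i\wedge\dlog y_i$. For such a system the $ds_i$ and $\dlog y_i$ form a basis of $\Omega^1$. The system $(s_i,s_i')$ is admissible.

\medskip\noindent\emph{Step 1.} Let $s$ be one of the $s_i$, and let $x\in\sO$ satisfy $dx\equiv ds$ modulo $p$. For every $g\in K$ there is $h\in\sO^\times$, with reduction in $K^p(s)$, such that the reduction of $\langle x,h\rangle$ is closed with Cartier image $g\,ds$.

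\begin{proof}
Let $G\subset\sO^\times$ be the group of units with reduction in $K^p(s)$. Modulo $p$ we have $x=s+b^p$ for some $b\in K$, and \eqref{eq adapted} gives
\[
\langle x,h\rangle\equiv(s+b^p)\dlog h+\sum_{j\geq1}c_j\,\delta(h)^{p^j}s^{p^{j+1}-1}ds.
\]
For $h\in G$ this form lies in $K^p(s)\,ds$. So it is closed, and its Cartier image is $\psi(h)\,ds$ for a homomorphism $\psi:G\to K$. We must show that $\psi$ is surjective.

Take $h=1+a^ps$ with $a\in\sO^\times$. This is a unit because $s\notin K^p$. We have $\vphi(h)\equiv1+(a^ps)^p$ modulo $p^2$. Hence the reduction of $\delta(h)$ is a fixed rational function of $a^ps$. Moreover $s\dlog h=ds-a^{-p}\dlog h$ modulo $p$, so that
\[
C\big((s+b^p)\dlog h\big)=(b-a^{-1})\dlog h=\frac{ba^p-a^{p-1}}{1+a^ps}\,ds.
\]
The remaining terms have Cartier image $\sum_{j\geq1}c_j^{1/p}\delta(h)^{p^{j-1}}s^{p^j-1}ds$. Altogether
\[
\psi(1+a^ps)=-\frac{a^{p-1}}{1+a^ps}+\rho(a^p)
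\]
for a rational function $\rho$ with coefficients in $K$.

As a rational function of $a$, the right-hand side has nonzero derivative. Since $K$ is separably closed, it takes all but finitely many values in $K$. The image of $\psi$ is thus a subgroup of the infinite group $K$ with finite complement, and so equals $K$.
\end{proof}

\noindent\emph{Step 2.} There is an admissible system satisfying \eqref{eq goal} for $j=1$.

\begin{proof}
Start with any admissible system. By \eqref{eq symbol}, the form $\beta-\sum\langle x_i,y_i\rangle$ is closed modulo $p$. Write its Cartier image as
\[
\sum a_i\dlog y_i+\sum g_i\,ds_i,
\]
and lift the $a_i$ to $\sO$. We have $\theta(a^p)\equiv0$ modulo $p$, and hence
\begin{equation}\label{eq power}
\langle a^p,y\rangle\equiv a^p\dlog y\pmod p.
\end{equation}
So replacing $x_i$ by $x_i+a_i^p$ removes the first sum.

Next apply Step 1 to the new $x_i$ and to $g_i$, and replace $y_i$ by $y_ih_i$. This removes the second sum. The system remains admissible, because $ds_i\wedge\dlog h_i=0$ modulo $p$. The reduction of $\beta-\sum\langle x_i,y_i\rangle$ is now closed and killed by $C$, and hence is exact.
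\end{proof}

\noindent\emph{Step 3.} For every $j\geq1$ there is an admissible system satisfying \eqref{eq goal}.

\begin{proof}
Suppose $\beta\equiv\sum\langle x_i,y_i\rangle+p^j\beta'$ modulo $d\sO$, with $j\geq1$. By Lemma \ref{linear}(2) applied to $d\beta'$, and by \eqref{eq symbol}, there are $u_i\in\sO$ and $w_i\in\sO^\times$ such that
\[
\beta'-\sum\big(\langle u_i,y_i\rangle+\langle x_i,w_i\rangle\big)
\]
is closed modulo $p$. We can make it exact modulo $p$ by adding $p$-th powers to the $u_i$, using \eqref{eq power}, and multiplying the $w_i$ by units from Step 1. Now
\[
\langle x_i+p^ju_i,\ y_iw_i^{p^j}\rangle=\langle x_i,y_i\rangle+p^j\big(\langle u_i,y_i\rangle+\langle x_i,w_i\rangle\big)+p^{2j}\langle u_i,w_i\rangle.
\]
So the system $(x_i+p^ju_i,\ y_iw_i^{p^j})$, which is again admissible, satisfies \eqref{eq goal} for $j+1$.
\end{proof}

This completes the proof of Theorem \ref{normal form}.

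\begin{proof}[Proof of Theorem \ref{main}]
Choose a projective resolution $Y\to X$ which is an isomorphism over $X^\reg$. Then $H^0(Y,\Omega^2)$ is spanned by $\sigma$. Spread these data out over a finitely generated ring $A$. After localizing $A$ we may assume the following:
\begin{itemize}
\item $(2n+1)!$ is invertible in $A$;
\item the model of $Y$ is smooth and projective, with geometrically connected fibers and free Hodge cohomology, and $\sigma$ generates its module of $2$-forms;
\item the smooth locus of $\sX$ is an open subscheme of that model which meets every fiber, and $\sigma$ is nondegenerate on it.
\end{itemize}
Every base change to $W$ then satisfies the hypotheses of Section \ref{setup}.

Apply Theorem \ref{normal form}. Since $R/p^m=\sO/p^m$, we may take the $y_i$, and the $x_i$ in the ordinary case, to lie in $R$. The ring $R$ is a filtered colimit of \'etale neighborhoods of the generic point of the special fiber. The functions, the forms $\theta_i$ modulo $p^m$ and the identities between them are therefore defined on one such neighborhood $\sU$. This gives (1) and (3).

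As $\sigma$ is nondegenerate, the $\dlog y_i$ are independent along the special fiber. After shrinking $\sU$ the map $(y_1,\dots,y_n)$ is smooth. By (1), $\sigma$ vanishes on its fibers modulo $p^m$, which is (2).
\end{proof}

\section{Surface decompositions and triangle varieties}\label{section corr}

\begin{proposition}\label{common}
Let $(U_1,\sigma_1)$ and $(U_2,\sigma_2)$ be smooth symplectic $k$-varieties of the same dimension which satisfy \eqref{eq cartier} with the same $\veps$. Then there is a variety $\Gamma$ with \'etale maps $\pi_i:\Gamma\to U_i$ such that $\pi_1^*\sigma_1=\pi_2^*\sigma_2$.
\end{proposition}

\begin{proof}
By Proposition \ref{darboux}, each $U_i$ has a nonempty \'etale chart with a symplectic \'etale map to the same model, $\A^{2n}$ or $\Gm^{2n}$. The two images are dense open subsets, so the fiber product of the charts is nonempty. Take $\Gamma$ to be one of its components.
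\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The Lagrangian covering is given by Theorem \ref{maincharp}(1).

Let $E$ be an elliptic curve over $k$, ordinary if $\veps=1$ and supersingular if $\veps=0$. The surface $S=E\times E$ has a symplectic form $\tau$ with $C\tau=\veps\tau$. Proposition \ref{common}, applied to $X^\reg$ and to $(S^n,\tau_1+\dots+\tau_n)$, gives a surface decomposition by separable maps.

For the triangle variety, write points of the model as pairs $(x,y)$ of $n$-tuples. In the cube of the model consider the subvariety
\[
x^{(1)}=x^{(2)}=x^{(3)},\qquad y^{(1)}+y^{(2)}+y^{(3)}=0,
\]
where the sum is taken in the group $\A^n$ or $\Gm^n$. It is smooth, irreducible and Lagrangian. It dominates each factor, and it embeds in each product of two factors. Its preimage in the cube of a Darboux chart is therefore nonempty. A component of this preimage is unramified over $X^3$, so it is generically \'etale onto its image. The closure of that image is a triangle variety.

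Finally, in the situation of Theorem \ref{main}(3), lift an ordinary $E$ to $W$ and apply Theorem \ref{normal form} to $S=E\times E$. After scaling $\tau$, an \'etale chart of $S$ carries coordinates with $\tau\equiv c\dlog x\wedge\dlog y$ modulo $p^m$, for the same $c$ as on $\sU$. Both $\sU$ and the $n$-th power of this chart are \'etale over $\Gm^{2n}$ near their special fibers. Their fiber product has nonempty special fiber, and on it $\sigma\equiv\tau_1+\dots+\tau_n$ modulo $p^m$.
\end{proof}

\begin{remark}
Proposition \ref{common} also determines the constants $\mu\in k^\times$ for which there is a generically \'etale self-correspondence of $X$ with $\pi_2^*\sigma=\mu\,\pi_1^*\sigma$. If $X$ is not ordinary, every $\mu$ occurs, since $C(\mu\sigma)=0$. If $X$ is ordinary, applying $C$ shows that $\mu^{1/p}=\mu$, and exactly the $\mu\in\mathbb F_p^\times$ occur.
\end{remark}

\end{document}
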